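\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{claim}{Claim}

\newcommand{\Hom}[1]{\textnormal{\textsc{Hom}(\ensuremath{#1})}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohs}{\mathcal{O}^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}

\title{A direct proof of the treewidth lower bound\\ for graph homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problem \Hom{H} asks whether the vertices of an
input graph $G$ can be mapped to those of $H$ so that edges go to edges.
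Okrasa and Rz\k{a}\.zewski [SICOMP 2021] showed that if $H$ is a projective
core on $k\ge 3$ vertices, then the running time
$k^{\tw(G)}\cdot |G|^{\Oh(1)}$ of dynamic programming has the best possible
base, unless the Strong Exponential Time Hypothesis fails. Their argument
rests on the lower bound of Lokshtanov, Marx, and Saurabh for
$k$-\textsc{Coloring}.

We give a one-page proof that starts from \textsc{CNF-Sat}, with clauses of
any length, and uses only the definitions of a core and of a projective graph.
It has one reduction and one kind of gadget, a power of $H$. The same
reduction gives the lower bounds for products and for disconnected targets,
for which the original paper needs two further reductions and a theorem on
automorphisms of products.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition solves many NP-hard problems in
time $\Ohs(c^{\tw(G)})$, where $\tw(G)$ is the treewidth of the instance and
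$\Ohs$ hides polynomial factors. The usual evidence that the base $c$ cannot
be lowered is a reduction from satisfiability.

In this paper the \emph{Strong Exponential Time Hypothesis} (SETH) is the
following statement: for no $\beta<2$ can the satisfiability of CNF formulas
$\Phi$ with $N$ variables be decided in time $\beta^N|\Phi|^{\Oh(1)}$. Clauses
may have any length. This statement follows from the bounded-length version of
Impagliazzo and Paturi~\cite{IP}, so the lower bounds below hold under either
reading. The distinction matters. As Greilhuber et al.~\cite{GMOPRZ} recount,
recent preprints announce a refutation of the bounded-length version, while
the version used here remains open.

A model result of the area concerns colorings.

\begin{theorem}[Lokshtanov, Marx, Saurabh~\cite{LMS}]\label{thm:lms}
Under the SETH, there are no $k\ge3$ and $\eps>0$ for which
$k$-\textsc{Coloring} can be solved in time $\Ohs((k-\eps)^{\tw(G)})$.
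\end{theorem}

\paragraph{Homomorphisms}
A proper $k$-coloring is a homomorphism to the clique $K_k$. Replacing $K_k$
by an arbitrary \emph{target} $H$ gives the problem \Hom{H}, which is
NP-complete for every loopless non-bipartite $H$~\cite{HN90}. Okrasa and
Rz\k{a}\.zewski~\cite{OR} extended Theorem~\ref{thm:lms} to all targets that
are \emph{projective cores} (see Section~\ref{sec:prelim} for definitions).
This class contains almost all graphs~\cite{HN92,LN}.

Their proof simulates the edges of a $k$-\textsc{Coloring} instance by a gadget
and then invokes Theorem~\ref{thm:lms}. Most of the construction thus lies in
the proof of Theorem~\ref{thm:lms}, which passes through list coloring and has
its own gadgets for clauses and for connecting clauses to variables.

\paragraph{Our contribution}
We give a new proof of the main theorem of~\cite{OR}. It does not use
Theorem~\ref{thm:lms} or any other hardness result.

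\begin{theorem}[Okrasa, Rz\k{a}\.zewski~\cite{OR}]\label{thm:main}
Let $H$ be a projective core with $k\ge3$ vertices.
\begin{compactenum}[(a)]
\item Given $H$, an $n$-vertex graph $G$, and a tree decomposition of $G$ of
width $t$, one can decide whether $G\to H$ in time $\Oh(k^4+k^{t+1}n)$.
\item Under the SETH, for fixed $H$ and any $\eps>0$, no algorithm solves
\Hom{H} in time $\Ohs((k-\eps)^{\tw(G)})$.
\end{compactenum}
\end{theorem}

Part (a) is standard. For part (b), we use the fact that a power of a
projective graph expresses an arbitrary constraint as easily as it expresses
``these two colors differ''. So there is no need to break a formula down into
inequalities first. We encode groups of variables by the colors of groups of
vertices. Each clause gets a sequence of vertices whose ends have different
colors, and we impose a single rule:
\begin{quote}
\emph{the color may change at step $i$ only if group $i$ satisfies the clause.}
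\end{quote}
One power of $H$ enforces the rule at each step, and this is the whole
reduction.

The remaining targets are classified in~\cite{OR} under two conjectures, which
go back to questions of Larose and Tardif~\cite{LT} and of
Larose~\cite{Larose}.

\begin{conjecture}\label{con:one}
Among connected non-trivial cores, the projective ones are exactly the
indecomposable ones.
\end{conjecture}

\begin{conjecture}\label{con:two}
All non-trivial projective cores are truly projective.
\end{conjecture}

\begin{theorem}[Okrasa, Rz\k{a}\.zewski~\cite{OR}]\label{thm:all}
Assume Conjectures~\ref{con:one} and~\ref{con:two}. Let $H$ be a non-trivial
core with $\ell$ components, and let $k$ be the largest number of vertices in
a prime factor of a component.
\begin{compactenum}[(a)]
\item Given $H$, an $n$-vertex graph $G$, and a tree decomposition of $G$ of
width $t$, one can decide whether $G\to H$ in time
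$\Oh(|H|^4+\ell\, k^{t+1}n)$.
\item Under the SETH, for fixed $H$ and any $\eps>0$, no algorithm solves
\Hom{H} in time $\Ohs((k-\eps)^{\tw(G)})$.
\end{compactenum}
\end{theorem}

In~\cite{OR} this takes a second reduction for products, whose analysis uses
D\"orfler's description of their automorphisms~\cite{Dorfler}, and a third one
for disconnected targets. We obtain both cases by multiplying the gadget by
one more factor. As in~\cite{OR}, all lower bounds are proved for pathwidth.

The theorems are not new, and the ingredients of the proof have known sources.
Defining a relation by a power indexed by its tuples is classical in universal
algebra~\cite{BKKR,Geiger}, and the edge gadget of~\cite{OR} is an instance of
it. Naming colors with a copy of the core is also standard~\cite{BJK}. The
closest earlier work is that of Ganian, Hamm, Korchemna, Okrasa, and
Simonov~\cite{GHKOS} on clique-width. They use both devices, treat projective
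cores and products together, and assemble implication and disjunction gadgets
from gadgets for binary relations. Lemmas~\ref{lem:gadget}
and~\ref{lem:gadget2} are versions of their binary gadget for any arity. The
grouping of variables comes from~\cite{LMS}, and our sequences are a variant
of the clause paths used there. Lampis~\cite{Lampis} isolated the grouping as
a lower bound for constraint satisfaction under the bounded-length hypothesis.
For cliques, Esmer, Focke, Marx, and Rz\k{a}\.zewski~\cite{EFMR} realize
arbitrary relations by list-coloring gadgets. The simplification here comes
from applying the power to a whole group and one step of a clause at once.
This removes the intermediate problems and all other gadgets, and it works for
clauses of any length.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and undirected, and may have loops. We write $|G|$ for the
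number of vertices of $G$, $K_1^*$ for a single vertex with a loop, and $[g]$
for $\{1,\dots,g\}$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each
node of a tree, so that each edge lies in some bag and the bags containing any
given vertex form a non-empty subtree. Its \emph{width} is the largest size of
a bag minus one. The least possible width is $\tw(G)$. Requiring the tree to
be a path gives \emph{path decompositions} and the \emph{pathwidth}
$\pw(G)\ge\tw(G)$.

\subsection{Graph homomorphisms and cores}

We write $f\colon G\to H$ if $f$ is a \emph{homomorphism}, that is, a map
$V(G)\to V(H)$ sending edges to edges. We write $G\to H$ if such a map exists.
Two graphs are \emph{incomparable} if neither has a homomorphism to the other.

A graph $H$ is a \emph{core} if every $f\colon H\to H$ is an automorphism. The
cores $K_1$, $K_1^*$, and $K_2$ are \emph{trivial}. Every other core is
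loopless and non-bipartite, since otherwise it would map onto one of its
vertices or edges. Each component of a non-trivial core is again a non-trivial
core: its endomorphisms extend to the whole graph, and a component $K_1$ or
$K_2$ could be mapped into another component.

\subsection{Graph products and projectivity}

The \emph{direct product} $H_1\times\dots\times H_m$ has vertex set
$V(H_1)\times\dots\times V(H_m)$, and two tuples are adjacent if they are
adjacent in every coordinate. The \emph{projection} $\pi_i$ onto coordinate
$i$ is a homomorphism. A graph maps to the product if and only if it maps to
every factor. For a finite non-empty set $S$, we write $H^S$ for the product
of copies of $H$ indexed by $S$.

A product of connected non-bipartite graphs is connected~\cite{Weichsel}.
Indeed, in each factor any two vertices are joined by walks of every
sufficiently large length. A graph is \emph{indecomposable} if, whenever it is
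a product of two graphs, one of them is $K_1^*$. A connected non-bipartite
graph with at least two vertices factors uniquely into indecomposable graphs
other than $K_1^*$, called its \emph{prime factors}~\cite{McKenzie}.

A graph $H$ is \emph{projective} if, for every $m$, each $f\colon H^m\to H$
with $f(v,\dots,v)=v$ for all $v$ is a projection. A graph $K$ with $|K|\ge3$
is \emph{truly projective} if, for every $m$ and every connected core $R$
incomparable with $K$, each $f\colon K^m\times R\to K$ with $f(v,\dots,v,w)=v$
for all $v,w$ is one of $\pi_1,\dots,\pi_m$. For $m=1$ both conditions hold
automatically.

\section{Complexity of finding graph homomorphisms}\label{sec:algo}

The algorithms are those used in~\cite{OR}, and the lower bounds do not depend
on this section. We work in the word RAM model and assume, as usual, that a
given decomposition has $\Oh(n)$ nodes. Theorem~\ref{thm:main}(a) is a case of
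the following result.

\begin{theorem}[Bodlaender, Bonsma, Lokshtanov~\cite{BBL}]\label{thm:dp}
Given the adjacency matrix of a graph $H$ with $k\ge2$ vertices, an $n$-vertex
graph $G$, and a tree decomposition of $G$ of width $t$, one can decide
whether $G\to H$ in time $\Oh(k^{t+1}n)$.
\end{theorem}

We recall one way to do this. In time $(t+1)^{\Oh(1)}n$, turn the
decomposition into a rooted one with bags $D_v$, $v\in V(G)$, where $D_v$ is
the topmost bag containing $v$. For each $c\colon D_v\setminus\{v\}\to V(H)$
compute the bit
\[
T_v(c)=\bigvee_{c'}\Bigl(\;\bigwedge_{u\in D_v,\ uv\in E(G)}
[c'(u)c'(v)\in E(H)]\ \wedge
\bigwedge_{w\text{ child of }v}T_w\bigl(c'|_{D_w\setminus\{w\}}\bigr)\Bigr),
\]
where $c'$ ranges over the extensions of $c$ to $D_v$. The bit at the root is
the answer. Enumerate the maps $c'$ depth first, starting with the value at
$v$, once for the first conjunction and once for each child. There are
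$\Oh(n)$ enumerations of $\Oh(k^{t+1})$ steps each, and a step updates a
conjunction or a table index in constant time.

\begin{proposition}\label{prop:algo}
Theorem~\ref{thm:all}(a) holds, even without the conjectures.
\end{proposition}

\begin{proof}
The prime factors of a connected non-bipartite graph with $p$ vertices can be
found in time $\Oh(p^4)$~\cite{HI}. Do this for each component of $H$. We have
$G\to H$ if and only if each component of $G$ maps to all prime factors of
some component of $H$. A component of $H$ has at most $\log_2|H|$ prime
factors. Pad them to a common size with isolated vertices. The recurrence
above is Boolean, so it can be evaluated for all of them at once, with one bit
of a machine word per factor. This takes time $\Oh(k^{t+1}n)$ per component
of~$H$.
\end{proof}

\section{Lower bounds}

\subsection{Projective cores}\label{sec:proj}

Fix a projective core $H$ with $k\ge3$ vertices. A \emph{coloring} of a finite
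set $B\supseteq V(H)$ is any map $B\to V(H)$ that fixes every vertex of $H$.
For a non-empty set $S$ of colorings of $B$, the \emph{gadget} of $S$ is the
graph $H^S$. In it, each $x\in B$ is represented by the vertex
\[
\bar x:=(a(x))_{a\in S}.
\]

\begin{lemma}\label{lem:gadget}
A coloring $b$ of $B$ belongs to $S$ if and only if there is
$f\colon H^S\to H$ with $f(\bar x)=b(x)$ for all $x\in B$.
\end{lemma}

\begin{proof}
If $b\in S$, take $f=\pi_b$. Conversely, any such $f$ satisfies
$f(v,\dots,v)=f(\bar v)=b(v)=v$ for all $v\in V(H)$. By projectivity,
$f=\pi_a$ for some $a\in S$. Hence $b(x)=\pi_a(\bar x)=a(x)$ for all $x\in B$.
\end{proof}

Since $\tw(G)\le\pw(G)$, the next statement implies
Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:pw}
If \Hom{H} can be solved in time $\Ohs(\alpha^{\pw(G)})$ for some
$1<\alpha<k$, then the SETH fails.
\end{theorem}

\begin{proof}
Fix a positive integer $r$ with $2\alpha^r<k^r$ and put
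$s:=\lfloor\log_2k^r\rfloor$. Then
\[
\alpha^r<2^s\le k^r .
\]
Let $\Phi$ be a CNF formula with $N$ variables. We may assume that $N>s$ and
that $\Phi$ has a clause. Split the variables into $g:=\lceil N/s\rceil\ge2$
groups of size at most $s$. For each $i\in[g]$ take a set $X_i$ of $r$ new
vertices. Fix a surjection from the $k^r$ ways of assigning colors to $X_i$
onto the truth assignments of group $i$. A coloring \emph{satisfies a clause
$C$ at $i$} if the assignment it encodes on $X_i$ makes a literal of $C$ true.

For each clause $C$ take a sequence $y_{C,0},\dots,y_{C,g}$ whose ends are two
distinct vertices of $H$ and whose other terms are new vertices. Let $U$
consist of $V(H)$ and all the new vertices. For $i\in[g]$ put
\begin{align*}
B_{C,i}&:=V(H)\cup X_i\cup\{y_{C,i-1},y_{C,i}\},\\
S_{C,i}&:=\{\text{colorings $a$ of $B_{C,i}$}:\
a(y_{C,i-1})=a(y_{C,i})\text{ or $a$ satisfies $C$ at $i$}\}.
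\end{align*}
The set $S_{C,i}$ is non-empty, as at least one of $y_{C,i-1},y_{C,i}$ is new.
Call a coloring of $U$ \emph{good} if its restriction to each $B_{C,i}$ lies
in $S_{C,i}$.

\begin{claim}
$\Phi$ is satisfiable if and only if $U$ has a good coloring.
\end{claim}

Indeed, the ends of the sequence of $C$ always have different colors, so some
two consecutive terms do. Thus a good coloring satisfies every clause at some
$i$. Conversely, encode a satisfying assignment on the sets $X_i$. For each
$C$ choose an $i$ at which it is satisfied. Give $y_{C,j}$ the color of
$y_{C,0}$ if $j<i$, and the color of $y_{C,g}$ if $j\ge i$. This coloring is
good, which proves the claim.

To build $G$, start with the vertex set $U$ and the edges of $H$. For each
pair $(C,i)$ add a disjoint copy $F_{C,i}$ of the gadget of $S_{C,i}$, and
identify every $x\in B_{C,i}$ with the vertex $\bar x$ of $F_{C,i}$. This may
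merge elements of $U$; a map on $V(G)$ is then read on $U$ through the
identification.

By Lemma~\ref{lem:gadget}, a good coloring extends to every gadget, so it
yields a homomorphism $G\to H$. Conversely, let $f\colon G\to H$. Since $H$ is
a core, $f$ restricts to an automorphism $\sigma$ of $H$. Then
$\sigma^{-1}\circ f$ is a homomorphism that fixes $V(H)$. It induces a
coloring of $U$, which is good by Lemma~\ref{lem:gadget}. So $G\to H$ if and
only if $\Phi$ is satisfiable.

Each gadget has at most $k^{k^{r+2}}=\Oh(1)$ vertices, so $G$ is built in
polynomial time. List the bags
\[
X_1\cup\dots\cup X_g\cup B_{C,i}\cup V(F_{C,i})
\]
clause by clause, with $i$ increasing. Before the identifications they form a
path decomposition: they cover all edges, and each vertex lies in all bags, in
two consecutive bags, or in one bag. Each identification merges two vertices
of a common bag, so they also give a path decomposition of $G$. Its width is
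$rg+\Oh(1)=rN/s+\Oh(1)$. The assumed algorithm therefore decides $\Phi$ in
time $(\alpha^{r/s})^N|\Phi|^{\Oh(1)}$, and $\alpha^{r/s}<2$.
\end{proof}

The bound persists if the algorithm is handed an optimal decomposition. To see
this, let $p$ be the width of the decomposition above and add a disjoint
$K_{p,p}$ to $G$. This graph maps to $H$, and its treewidth and pathwidth both
equal $p$.

\subsection{Non-projective cores}\label{sec:nonproj}

The next theorem covers products and disconnected targets together. It assumes
neither conjecture.

\begin{theorem}\label{thm:product}
Let $H$ be a fixed non-trivial core with a component $H'=K\times R$. Suppose
that $R=K_1^*$ and $K$ is projective, or that $R\ne K_1^*$ and $K$ is truly
projective. If \Hom{H} can be solved in time $\Ohs(\alpha^{\pw(G)})$ for some
$1<\alpha<|K|$, then the SETH fails.
\end{theorem}

We first check that the definition of a truly projective graph applies to $R$.
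This fact is also noted in~\cite{OR}.

\begin{observation}\label{obs:factors}
If $K\times R$ is a connected non-trivial core and $K,R\neq K_1^*$, then $K$
and $R$ are incomparable connected non-trivial cores.
\end{observation}

\begin{proof}
The projections are onto, so both factors are connected and non-bipartite. In
particular, neither is $K_1$ or $K_2$, and each has at least two vertices. A
non-injective endomorphism of a factor would give one of the product, so both
factors are cores. A homomorphism $e\colon K\to R$ would give the
non-injective endomorphism $(v,w)\mapsto(v,e(v))$. The case $R\to K$ is
symmetric.
\end{proof}

Let $H$, $H'$, $K$, and $R$ be as in Theorem~\ref{thm:product}. A
\emph{coloring} of $B\supseteq V(H')$ is now a map $B\to V(K)$ that sends each
$(v,w)\in V(H')$ to $v$. Fix $w_0\in V(R)$. Put $\rho(x):=w$ if
$x=(v,w)\in V(H')$, and $\rho(x):=w_0$ otherwise. The \emph{gadget} of a
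non-empty set $S$ of colorings of $B$ is $K^S\times R$, with
\[
\bar x:=\bigl((a(x))_{a\in S},\ \rho(x)\bigr).
\]

\begin{lemma}\label{lem:gadget2}
The gadget has the following properties.
\begin{compactenum}[(a)]
\item For each $b\in S$ there is $f\colon K^S\times R\to H$ with
$f(\bar x)=(b(x),\rho(x))$ for all $x\in B$.
\item If $f\colon K^S\times R\to H$ satisfies $f(\bar x)=x$ for all
$x\in V(H')$, then there is $a\in S$ with
$f(\bar x)\in\{a(x)\}\times V(R)$ for all $x\in B$.
\end{compactenum}
\end{lemma}

\begin{proof}
For (a), take $f(u,w):=(\pi_b(u),w)$. For (b), note that $K$ and $R$ are
connected and non-bipartite. So the gadget is connected, and $f$ maps it into
$H'$. The first coordinate of $f$ is a homomorphism
$h\colon K^S\times R\to K$ with $h(v,\dots,v,w)=v$ for all $v,w$. Hence
$h=\pi_a$ for some $a\in S$. This follows from projectivity if $R=K_1^*$, and
from true projectivity and Observation~\ref{obs:factors} otherwise.
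\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Follow the proof of Theorem~\ref{thm:pw} with $k:=|K|$ and the new colorings
and gadgets. Use $V(H')$ in place of $V(H)$ in $U$ and in $B_{C,i}$. Let the
ends of each sequence be vertices of $H'$ with different first coordinates.
They have different colors in every coloring, so the Claim holds with the same
proof. Build $G$ from a copy of the whole of $H$, the new vertices, and the
gadgets.

If $b$ is a good coloring, the homomorphisms from Lemma~\ref{lem:gadget2}(a)
agree on $U$ and fix $V(H')$. Together with the identity on $H$ they give
$G\to H$. Conversely, if $f\colon G\to H$, we may assume as before that $f$
fixes $V(H)$, because $H$ is a core. By Lemma~\ref{lem:gadget2}(b), $f$ maps
$U$ into $H'$ and its first coordinate is a good coloring of $U$.

Finally, the gadgets still have constant size. After adding $V(H)$ to every
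bag, the width is still $rN/s+\Oh(1)$, and the running time is bounded as
before.
\end{proof}

\section{Conclusion}

The conditional classification now follows.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (a) is Proposition~\ref{prop:algo}. For (b), write a component of $H$ as
$K\times R$, where $K$ is a prime factor with $k$ vertices and possibly
$R=K_1^*$. Then $K$ is a connected non-trivial core, by
Observation~\ref{obs:factors} if $R\neq K_1^*$. It is projective by
Conjecture~\ref{con:one}, and so truly projective by Conjecture~\ref{con:two}.
Apply Theorem~\ref{thm:product}.
\end{proof}

The route through $k$-\textsc{Coloring} has the merit of inheriting later
strengthenings of Theorem~\ref{thm:lms}, such as the one under the primal
pathwidth SETH~\cite{LampisPW}. That route is still available from
Lemma~\ref{lem:gadget}: for each edge $xy$ of the coloring instance, let $S$
consist of the colorings of $V(H)\cup\{x,y\}$ that give $x$ and $y$ different
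colors. Our argument does not bear on the truth of the two conjectures.

\end{document}
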